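\documentclass[journal,letterpaper,twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newcommand{\bm}[1]{\boldsymbol{#1}}
\newcommand{\bX}{\bm{X}}
\newcommand{\bY}{\bm{Y}}
\newcommand{\bZ}{\bm{Z}}
\newcommand{\bH}{\bm{H}}
\newcommand{\bS}{\bm{S}}
\newcommand{\bV}{\bm{V}}
\newcommand{\bx}{\bm{x}}
\newcommand{\by}{\bm{y}}
\newcommand{\bs}{\bm{s}}
\newcommand{\bh}{\bm{h}}
\newcommand{\bv}{\bm{v}}
\newcommand{\ba}{\bm{a}}
\newcommand{\bmu}{\bm{\mu}}
\newcommand{\bzero}{\bm{0}}
\newcommand{\hX}{\hat{\bm{X}}}
\newcommand{\tbx}{\tilde{\bm{x}}}
\newcommand{\mX}{\mathbb{X}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Es}{E_\mathrm{s}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\pck}{P_{C_k}}
\newcommand{\sumk}{\sum_{k=0}^{m-1}}
\newcommand{\inner}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
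\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\title{A Short Proof of the Hypercube Condition for Shaped BICM at Low SNR}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bit-interleaved coded modulation (BICM) with independent, nonuniform bits is considered at low signal-to-noise ratio. Agrell and Alvarado proved that its generalized mutual information attains the Shannon limit --1.59~dB exactly when the constellation is a linearly projected hypercube with zero mean. A short proof of this theorem is given, starting from the channel law. The fraction of the first-order rate that BICM loses is shown to equal the fraction of the symbol energy that cannot be represented by a sum of zero-mean functions of single bits. The theorem is the case of zero loss. Uniform and nonuniform bits are handled by the same argument, and a finite second moment is all that is required of the fading.
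\end{abstract}

\section{Introduction}

Bit-interleaved coded modulation (BICM), proposed by Zehavi \cite{Zehavi92} and analyzed in \cite{Caire98}, combines a binary code with a multilevel constellation and a receiver that treats the bits of a symbol separately. Its performance is commonly measured by the generalized mutual information (GMI). The GMI can be increased by moving the constellation points (\emph{geometrical shaping}) or by biasing the bits (\emph{probabilistic shaping}), cf.~\cite{Fabregas10}.

As the signal-to-noise ratio (SNR) vanishes, the least energy per bit that permits reliable communication in Gaussian noise is given by the Shannon limit (SL) $-1.59$~dB \cite{Verdu02}. Martinez \emph{et al.} \cite{Martinez08} found that BICM may stay bounded away from the SL, and the role of the labeling was pointed out in \cite{Stierstorfer09}. Constellations that do reach the SL are called first-order optimal (FOO). For uniform bits, Agrell and Alvarado identified them as the linear projections of a hypercube \cite[Th.~12]{Agrell11}. The same authors then settled the general case \cite{Agrell12}, \cite[Ths.~10 and 11]{Agrell13}: for any bit probabilities, the FOO constellations are the projected hypercubes, translated to zero mean.

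The proof in \cite{Agrell13} is a reduction to the uniform case. A distribution-dependent transform of the alphabet is constructed and shown to preserve the low-SNR slope of the GMI. Its composition with the Hadamard transform (HT) is then computed and inverted, and the uniform criterion is carried through both formulas \cite[Lemmas~1 and 12, Ths.~4--9]{Agrell13}. The slope itself is taken from \cite{Agrell11}, which relies on the expansion in \cite{Prelov04}.

In this paper, the theorem is proved without this reduction and without quoting any low-SNR expansion. The slope is derived in a few lines (Lemma~\ref{lem:mi}), and its distance from the optimum is recognized as a mean squared error (Theorem~\ref{th:loss}). Setting the error to zero gives the result (Theorem~\ref{th:main}). The approximation whose error appears is the H\'ajek projection, a classical tool in statistics \cite{Hajek68}. The individual ingredients are known and are credited where they are used. The contribution is their combination into a direct proof, which to our knowledge has not been given before.

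\section{Preliminaries}

\subsection{Notation}

Vectors are written in boldface and random quantities in capitals. The symbols $\inner{\cdot}{\cdot}$, $\|\cdot\|$, and $\circ$ stand for the inner product, the Euclidean norm, and the element-wise product, resp. For a random vector, $\Var(\bX)\triangleq\E[\|\bX-\E[\bX]\|^2]$. Mutual informations $I(\cdot\,;\cdot)$ are in nats. The binary digits of an integer $i$ are $n_{i,k}$, so that $i=\sum_k n_{i,k}2^k$.

\subsection{System Model}

The channel is that of \cite{Agrell13}, namely,
\begin{align}\label{channel}
\bY=\bH\circ\bX+\bZ
\end{align}
where all vectors lie in $\mathbb{R}^N$ and the noise $\bZ$ has density $p_{\bZ}(\bm{z})=(\pi N_0)^{-N/2}\exp(-\|\bm{z}\|^2/N_0)$. The fading vector $\bH$ is known to the receiver. Its components may be dependent and are all distributed as a random variable $H$ with $0<\E[H^2]<\infty$. The case without fading is $H=1$. The tail condition on $\bH$ imposed in \cite{Agrell11,Agrell13} will not be needed.

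\subsection{Probabilistic Shaping in BICM}\label{sec:shaping}

The bits $C_0,\ldots,C_{m-1}$, the fading $\bH$, and the noise $\bZ$ are mutually independent. The alphabet $\mX$ is a list of $M=2^m$ points $\bx_0,\ldots,\bx_{M-1}\in\mathbb{R}^N$, not necessarily distinct, and $\bX=\bx_i$ is sent when $C_k=n_{i,k}$ for all $k$. Every binary labeling is covered by indexing the points according to their labels. The input distribution $\mP$ is given by $P_i=\prod_k\pck(n_{i,k})$, and $[\mX,\mP]$ is called a constellation. Its mean is $\bmu\triangleq\E[\bX]$ and its energy is $\Es\triangleq\E[\|\bX\|^2]>0$.

As in \cite{Agrell13}, $0<\pck(0)<1$ for all $k$, since a constant bit can be deleted. Thus, two functions of the bits that agree with probability one agree on all $M$ labels. It is convenient to represent the bits by signs,
\begin{align*}
B_k\triangleq(-1)^{C_k},\qquad
\beta_k\triangleq\E[B_k]=\pck(0)-\pck(1).
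\end{align*}

\subsection{The Hadamard Transform}

The HT is needed only to put the result in the form used in \cite{Agrell13}. It consists of the vectors
\begin{align*}
\tbx_j\triangleq\frac1M\sum_{i=0}^{M-1}h_{i,j}\bx_i,\qquad
h_{i,j}\triangleq\prod_{k=0}^{m-1}(-1)^{n_{i,k}n_{j,k}}
\end{align*}
for $j=0,\ldots,M-1$. The Hadamard matrix $(h_{i,j})$ is symmetric with square $M$ times the identity, so the $\tbx_j$ are the unique coefficients for which $\bx_i=\sum_j h_{i,j}\tbx_j$ for all $i$. In terms of the signs, they are the unique coefficients in
\begin{align}\label{poly}
\bX=\sum_{j=0}^{M-1}\tbx_j\prod_{k:\,n_{j,k}=1}B_k.
\end{align}

\section{BICM at Low SNR}

\subsection{Mutual Information}

The SNR is $\rho\triangleq\E[H^2]\Es/N_0$. The constellation is kept fixed, so that $\rho\to0^+$ means $N_0\to\infty$.

\begin{definition}[GMI and first-order optimality]
The GMI in bits per symbol and its slope at zero SNR are
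\begin{align*}
I(\rho)\triangleq\log_2\e\,\sumk I(C_k;\bY|\bH),\qquad
\alpha\triangleq\lim_{\rho\to0^+}\frac{I(\rho)}{\rho}.
\end{align*}
The constellation is FOO if $\alpha=\log_2\e$, i.e., if the limiting ratio $1/\alpha$ of received bit energy to $N_0$ equals the SL.
\end{definition}

The next lemma contains all the analysis that is required. The limit is well known \cite{Verdu02,Prelov04}, but a proof is included to keep the paper self-contained. It compares the output with a Gaussian reference, as in \cite[App.~II]{Guo05}, and bounds the remainder by the standard second-moment calculation with two independent copies of the signal \cite{Ingster03}.

\begin{lemma}\label{lem:mi}
If the input $\bX$ of \eqref{channel} is any random vector that takes finitely many values and is independent of $(\bH,\bZ)$, then
\begin{align*}
\lim_{N_0\to\infty}N_0\,I(\bX;\bY|\bH)=\E[H^2]\Var(\bX).
\end{align*}
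\end{lemma}

\begin{IEEEproof}
The receiver can subtract $\bH\circ\E[\bX]$, so we may assume that $\E[\bX]=\bzero$. Condition on $\bH=\bh$. Then $\bY=\bS+\bZ$ with $\bS\triangleq\bh\circ\bX$. Let $\bS'$ be a copy of $\bS$ independent of $(\bS,\bZ)$, and define
\begin{align*}
\ell(\by,\bs)\triangleq\frac{p_{\bZ}(\by-\bs)}{p_{\bZ}(\by)}
=\e^{(2\inner{\by}{\bs}-\|\bs\|^2)/N_0}.
\end{align*}
The ratio of the output density to the noise density is $L(\by)\triangleq\E[\ell(\by,\bS')]$. Hence,
\begin{align}\label{split}
I(\bX;\bY|\bH=\bh)=\E\left[\ln\frac{\ell(\bY,\bS)}{L(\bY)}\right]
=\frac{\E[\|\bS\|^2]}{N_0}-D
\end{align}
where $D\triangleq\E[\ln L(\bY)]$ is a relative entropy and therefore nonnegative. Since $\ell(\bY,\bS')=\e^{2\inner{\bS}{\bS'}/N_0}\ell(\bZ,\bS')$ and $\E[\ell(\bZ,\bs)]=1$ for every $\bs$, the inequality $\ln t\le t-1$ gives
\begin{align*}
D\le\E[L(\bY)]-1=\E\bigl[\e^{2\inner{\bS}{\bS'}/N_0}\bigr]-1=O(N_0^{-2}).
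\end{align*}
The last step holds because $\inner{\bS}{\bS'}$ is bounded and has mean $\|\E[\bS]\|^2=0$.

By \eqref{split}, the nonnegative quantity $N_0I(\bX;\bY|\bH=\bh)$ thus tends to $\E[\|\bh\circ\bX\|^2]$ and never exceeds it. The average of this bound over the fading is $\E[H^2]\Var(\bX)<\infty$, and the lemma follows by dominated convergence.
\end{IEEEproof}

\subsection{The Loss as a Mean Squared Error}

The contribution of bit $k$ to the symbol, and the sum of these contributions, are defined as
\begin{align}\label{hajek}
\bV_k\triangleq\E[\bX|C_k]-\bmu,\qquad \hX\triangleq\sumk\bV_k.
\end{align}
The vector $\hX$ is the H\'ajek projection \cite{Hajek68} of $\bX-\bmu$. The following theorem shows that its distance from $\bX$ determines the slope.

\begin{theorem}\label{th:loss}
For every constellation $[\mX,\mP]$, the slope exists and equals
\begin{align}\label{loss}
\alpha=\log_2\e\,\biggl(1-\frac{\E[\|\bX-\hX\|^2]}{\Es}\biggr).
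\end{align}
\end{theorem}

\begin{IEEEproof}
Since $(\bH,\bY)$ depends on $C_k$ only through $\bX$, the chain rule gives
\begin{align*}
I(C_k;\bY|\bH)=I(\bX;\bY|\bH)-I(\bX;\bY|\bH,C_k).
\end{align*}
Apply Lemma~\ref{lem:mi} to $\bX$ and to $\bX$ conditioned on each value of $C_k$. By the law of total variance,
\begin{align*}
N_0I(C_k;\bY|\bH)&\to\E[H^2]\bigl(\Var(\bX)-\E[\Var(\bX|C_k)]\bigr)\\
&=\E[H^2]\,\E[\|\bV_k\|^2].
\end{align*}
Summing over $k$ and dividing by $N_0\rho=\E[H^2]\Es$ yields
\begin{align}\label{slope}
\alpha=\frac{\log_2\e}{\Es}\sumk\E[\|\bV_k\|^2].
\end{align}

The $\bV_k$ are independent with zero mean, so $\E[\inner{\bV_k}{\bV_l}]=0$ for $k\ne l$. Conditioning on $C_k$ shows that $\E[\inner{\bX}{\bV_k}]=\E[\inner{\bV_k+\bmu}{\bV_k}]=\E[\|\bV_k\|^2]$. Expanding the square therefore gives
\begin{align}\label{pyth}
\E[\|\bX-\hX\|^2]=\Es-\sumk\E[\|\bV_k\|^2]
\end{align}
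which turns \eqref{slope} into \eqref{loss}.
\end{IEEEproof}

The chain-rule route to \eqref{slope} is that of \cite[Prop.~1 and Th.~2]{Martinez08}, where the bits are uniform, and \eqref{slope} is equivalent to \cite[Th.~10]{Agrell11}. The step that replaces the transform calculations of \cite{Agrell13} is \eqref{pyth}. It plays the role that Parseval's identity has in \cite{Agrell11}, but it holds for all bit probabilities.

\section{First-order Optimal Constellations}

\subsection{FOO Constellations for Arbitrary Bit Probabilities}

The characterization can now be read off from \eqref{loss}. Below, (b) is its geometrical form: the alphabet is the image of the hypercube $\{\pm1\}^m$ under a linear map, translated to zero mean. Conditions (c) and (d) are those of \cite[Th.~10]{Agrell13} and \cite[Th.~11]{Agrell13}, resp. Both involve the requirement
\begin{align}\label{vanish}
\tbx_j=\bzero,\qquad\forall j\notin\{0\}\cup\{1,2,4,\ldots,M/2\}.
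\end{align}

\begin{theorem}[Agrell and Alvarado]\label{th:main}
For any constellation $[\mX,\mP]$, the following are equivalent.
\begin{enumerate}
\item[(a)] The constellation is FOO.
\item[(b)] There exist $\bv_0,\ldots,\bv_{m-1}\in\mathbb{R}^N$ such that
\begin{align*}
\bX=\sumk(B_k-\beta_k)\bv_k.
\end{align*}
\item[(c)] Condition \eqref{vanish} holds and
\begin{align*}
\tbx_0=\sumk\tbx_{2^k}\bigl(\pck(1)-\pck(0)\bigr).
\end{align*}
\item[(d)] Condition \eqref{vanish} holds and $\bmu=\bzero$.
\end{enumerate}
\end{theorem}

\begin{IEEEproof}
By Theorem~\ref{th:loss}, (a) means that $\bX=\hX$. Each $\bV_k$ is a zero-mean function of the single sign $B_k$ and hence has the form $(B_k-\beta_k)\bv_k$. Thus, (a) implies (b). Conversely, (b) gives $\bmu=\bzero$ and, by the independence of the bits, $\bV_k=(B_k-\beta_k)\bv_k$. Thus, $\bX=\hX$, which is (a).

Because the coefficients in \eqref{poly} are unique, \eqref{vanish} holds if and only if $\bX$ is an affine function of the signs. In that case, $\bX=\tbx_0+\sum_kB_k\tbx_{2^k}$ and $\bmu=\tbx_0+\sum_k\beta_k\tbx_{2^k}$. Each of (b), (c), and (d) therefore says that $\bX$ is affine in the signs and has zero mean.
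\end{IEEEproof}

Being affine in the signs is a property of the labeled alphabet alone. The bit probabilities only decide where the origin must be placed, which explains why probabilistic shaping creates no new FOO alphabets other than translates. The uniform criterion \cite[Th.~12]{Agrell11} is the special case $\beta_0=\cdots=\beta_{m-1}=0$.

\begin{remark}
The proof of Theorem~\ref{th:loss} uses only that the $C_k$ are pairwise independent and take finitely many values. Hence, \eqref{loss} also gives the slope of $I(\rho)$ when the labels are nonbinary.
\end{remark}

\subsection{Numerical Examples}

Two constellations from \cite{Agrell13} are revisited to show how the results are applied.

\begin{example}
The Gray-labeled alphabet $[-3,-1,3,1]$ can be written as $X=-(2+B_0)B_1$. Let $P_{C_0}(0)=p$ and $P_{C_1}(0)=1/2$. Then $\Es=1+8p$ and $\hat X=-(2+\beta_0)B_1$. The error $X-\hat X=-(B_0-\beta_0)B_1$ has energy $4p(1-p)$, and \eqref{loss} becomes
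\begin{align*}
\alpha=\log_2\e\,\biggl(1-\frac{4p(1-p)}{1+8p}\biggr).
\end{align*}
For $p=0.5$ and $p=0.35$, this gives $0.8\log_2\e$ and $1.10$, resp. These are the values found for the corresponding 16-point product constellations in \cite[Table~I]{Martinez08} and \cite[Example~3]{Agrell13}. The loss vanishes only in the limits $p\to0$ and $p\to1$.
\end{example}

\begin{example}
The eight-point alphabet in \cite[Example~6]{Agrell13} is
\begin{align*}
\bX=B_0[-1,1]+B_1[1,0]+B_2[-1,-1].
\end{align*}
It is affine in the signs, with mean $[\beta_1-\beta_0-\beta_2,\ \beta_0-\beta_2]$. By Theorem~\ref{th:main}, it is FOO precisely when $\beta_0=\beta_2=\beta_1/2$, and it becomes FOO for any other bit probabilities once the mean is subtracted.
\end{example}

\section{Conclusions}

To first order in the SNR, bit $k$ delivers information in proportion to the energy of $\E[\bX|C_k]-\bmu$. For independent bits, these vectors are orthogonal components of the symbol, and whatever energy they leave unaccounted for is lost (Theorem~\ref{th:loss}). The SL is reached when they add up to the whole symbol, which is the hypercube condition of Agrell and Alvarado (Theorem~\ref{th:main}).

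\appendix[The Equivalent Uniform Constellation]

A second result of \cite{Agrell13} is that every shaped constellation has a uniform counterpart with the same first-order behavior. It was not used above, but it too follows quickly from \eqref{slope}, by means of the biased Fourier basis \cite[Sec.~8.4]{ODonnell14}.

\begin{corollary}[{\cite[Th.~8]{Agrell13}}]
For every $[\mX,\mP]$, there is an alphabet $\mathring{\mX}$ that has the same $\bmu$, $\Es$, and $\alpha$ when used with uniform bits.
\end{corollary}

\begin{IEEEproof}
The variables $U_k\triangleq(B_k-\beta_k)/\sqrt{1-\beta_k^2}$ are independent with zero mean and unit variance. The $M$ products $\chi_j\triangleq\prod_{k:\,n_{j,k}=1}U_k$ hence form an orthonormal basis for the functions of the bits, and $\bX=\sum_j\chi_j\ba_j$ with $\ba_j\triangleq\E[\chi_j\bX]$. It follows that
\begin{align*}
\bmu=\ba_0,\qquad\Es=\sum_{j=0}^{M-1}\|\ba_j\|^2,\qquad\bV_k=U_k\ba_{2^k}.
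\end{align*}
By \eqref{slope}, all three parameters are the same functions of the $\ba_j$, whatever the bit probabilities. For uniform bits, $U_k=B_k$ and the $\ba_j$ are the HT of the alphabet. It thus suffices to take $\mathring{\bx}_i\triangleq\sum_jh_{i,j}\ba_j$.
\end{IEEEproof}

This alphabet is the one in \cite[Def.~3]{Agrell13}. Indeed,
\begin{align*}
\mathring{\bx}_i=\E\biggl[\bX\prod_{k=0}^{m-1}\bigl(1+(-1)^{n_{i,k}}U_k\bigr)\biggr]
\end{align*}
and the coefficients given there are obtained by substituting $U_k=\sqrt{\pck(1)/\pck(0)}$ for $C_k=0$ and $U_k=-\sqrt{\pck(0)/\pck(1)}$ for $C_k=1$.

\begin{thebibliography}{99}

\bibitem{Zehavi92}
E.~Zehavi, ``8-PSK trellis codes for a Rayleigh channel,'' \emph{IEEE Trans. Commun.}, vol.~40, no.~5, pp.~873--884, May 1992.

\bibitem{Caire98}
G.~Caire, G.~Taricco, and E.~Biglieri, ``Bit-interleaved coded modulation,'' \emph{IEEE Trans. Inf. Theory}, vol.~44, no.~3, pp.~927--946, May 1998.

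\bibitem{Fabregas10}
A.~Guill\'en i F\`abregas and A.~Martinez, ``Shaping bits,'' arXiv:1001.3036, Jan. 2010.

\bibitem{Verdu02}
S.~Verd\'u, ``Spectral efficiency in the wideband regime,'' \emph{IEEE Trans. Inf. Theory}, vol.~48, no.~6, pp.~1319--1343, June 2002.

\bibitem{Martinez08}
A.~Martinez, A.~Guill\'en i F\`abregas, G.~Caire, and F.~Willems, ``Bit-interleaved coded modulation in the wideband regime,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, no.~12, pp.~5447--5455, Dec. 2008. Numbering as in arXiv:0710.4046.

\bibitem{Stierstorfer09}
C.~Stierstorfer and R.~F.~H. Fischer, ``Asymptotically optimal mappings for BICM with $M$-PAM and $M^2$-QAM,'' \emph{Electron. Lett.}, vol.~45, no.~3, pp.~173--174, Jan. 2009.

\bibitem{Agrell11}
E.~Agrell and A.~Alvarado, ``Optimal alphabets and binary labelings for BICM at low SNR,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~10, pp.~6650--6672, Oct. 2011.

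\bibitem{Agrell12}
E.~Agrell and A.~Alvarado, ``Achieving the Shannon limit with probabilistically shaped BICM,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, Cambridge, MA, July 2012, pp.~2421--2425.

\bibitem{Agrell13}
E.~Agrell and A.~Alvarado, ``Signal shaping for BICM at low SNR,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~4, pp.~2396--2410, Apr. 2013. Numbering as in arXiv:1202.6404.

\bibitem{Prelov04}
V.~V. Prelov and S.~Verd\'u, ``Second-order asymptotics of mutual information,'' \emph{IEEE Trans. Inf. Theory}, vol.~50, no.~8, pp.~1567--1580, Aug. 2004.

\bibitem{Hajek68}
J.~H\'ajek, ``Asymptotic normality of simple linear rank statistics under alternatives,'' \emph{Ann. Math. Statist.}, vol.~39, no.~2, pp.~325--346, 1968.

\bibitem{Guo05}
D.~Guo, S.~Shamai (Shitz), and S.~Verd\'u, ``Mutual information and minimum mean-square error in Gaussian channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~51, no.~4, pp.~1261--1282, Apr. 2005.

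\bibitem{Ingster03}
Yu.~I. Ingster and I.~A. Suslina, \emph{Nonparametric Goodness-of-Fit Testing Under Gaussian Models}. New York: Springer, 2003.

\bibitem{ODonnell14}
R.~O'Donnell, \emph{Analysis of Boolean Functions}. Cambridge University Press, 2014.

\end{thebibliography}

\end{document}
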